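\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\mathcal Ass}

\begin{document}

\title{Minimal models with strict units: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Operad, minimal model, strict unit, normalization}
\subjclass[2020]{18M70, 55P62}

\begin{abstract}
We give a short, self-contained proof of Roig's theorem on the existence of
Sullivan minimal models for operads with a unitary multiplication. Every
relative cohomology class met in Markl's algorithm has a representative
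annihilated by the unit. With these representatives, the non-unitary algorithm
also works in the unitary case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Strict units are as old as $A_\infty$-spaces: they are part of Stasheff's
definition \cite{Sta63}. For an operad, a unit is an element of arity zero, and
composing with it lowers the arity. This gets in the way of inductive
constructions, and Markl's existence theorem for minimal models \cite{Mar96},
\cite{MSS02} is stated for operads with $P(0)=0$.

Later work has dealt with arity zero in two ways. The unit relations can be
resolved along with all the others, as in \cite{HM12}. They can also be kept
strict, as in Fresse's theory of $\Lambda$-operads \cite{Fre17} and in
\cite{Bur18}. Taking the second route, Roig extended Markl's theorem to operads
with units \cite{Roi18}, \cite[Theorem 1.1]{Roi19}. The purpose of this note is
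to give a simpler proof of his result, in the following form.

\begin{theorem}\label{main}
Let $P$ be an operad of cochain complexes over a field $\mk$ of characteristic
zero. Suppose that $HP(0)=\mk$, that $HP(1)=\mk$, and that $P$ has a unitary
multiplication. Then $P$ has a Sullivan minimal model
$P_\infty\stackrel{\sim}{\longrightarrow}P$, with
$P_\infty(0)=P_\infty(1)=\mk$. Its module of generators can be taken to be
$\mk\mu\oplus E$, where $\mu$ is a unitary multiplication and every element of
$E$ vanishes when the unit is inserted in any of its inputs.
\end{theorem}

In positive arities, $P_\infty$ is a minimal model in Markl's sense of the
positive-arity part of $P$. The construction shows that a $P_\infty$-algebra is
an algebra over that model, together with a degree zero cocycle which is a unit
for $\mu$ and annihilates the operations in $E$. This is the familiar pattern
of strictly unital $A_\infty$-algebras.

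The only earlier proof we know is Roig's. It builds the model out of free
$\Lambda$-operads, and makes the map to $P$ compatible with the unit by means
of a simplicial-like structure and a Kan-like filling lemma
\cite[Lemma 2.6]{Roi19}. That lemma comes with refinements for cocycles,
coboundaries, kernels, images and equivariant families. We need none of these
statements. We normalize cocycles directly in the mapping cone, by a one-line
recursion (Lemma \ref{normalization}). A cocycle of the cone records both the
differential of a new generator and its image in $P$, so one step takes care of
both. The new generators then satisfy the simplest possible unit relations, and
the operads we need have an elementary presentation (Lemma \ref{free}).

The tools themselves are classical. Induction on the arity through mapping
cones is Markl's method \cite{Mar96}, \cite{MSS02}. The idea of keeping the
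unit strict in this induction, and of choosing its action on the new
generators, is Roig's \cite{Roi18}. Correcting one input at a time is the
mechanism of the Eilenberg--Mac Lane normalization theorem
\cite[VIII.6]{Mac63}. It also underlies horn filling in simplicial groups, and
the treatment of $A_\infty$ units in \cite{Laz03} and \cite{Lef03}. Finally,
Bao, Ye and Zhang \cite{BYZ18} study the elements that we call normalized, and
use a unitary multiplication to build a basis of the whole operad from them.
Our contribution is the observation that normalizing in the cone is enough to
prove the theorem.

\section{Ingredients}

We use two lemmas. The first describes the operads that occur in the induction,
and the second supplies the attaching maps.

Complexes are $\mathbb Z$-graded, with differential $\partial$ of degree $+1$,
and no finiteness or boundedness is assumed. Operads are symmetric, and
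$\Gamma$ denotes the free graded operad functor. A \emph{unitary
multiplication} on an operad $P$ consists of degree zero cocycles $u\in P(0)$
and $m\in P(2)$ such that
\[
m\circ_1u=\id=m\circ_2u .
\]
Associativity is not required. The \emph{restriction operations} are the chain
maps
\[
\delta_i:P(n)\longrightarrow P(n-1),\qquad
\delta_i\omega=\omega\circ_iu,\qquad 1\le i\le n .
\]

\subsection{Generators annihilated by the unit}
We first spell out what has to be constructed.

\begin{definition}\label{model}
(See \cite[Definitions 2.2 and 2.3]{Roi19}.) A \emph{Sullivan minimal model} of
$P$ is a quasi-isomorphism of operads $\rho:P_\infty\to P$, where $P_\infty$ is
the union of a chain of operads $P_2\subset P_3\subset\cdots$, and there are
graded $\Sigma_n$-submodules $M(n)\subset P_n(n)$, $n\geq2$, such that:
\begin{enumerate}
\item[(a)] $P_n(0)=\mk u$, and the positive-arity part of $P_n$ is the free
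graded operad $\Gamma(M(2)\oplus\dots\oplus M(n))$;
\item[(b)] $\partial M(2)=0$, and for $n\ge3$ we have
$\partial M(n)\subset P_{n-1}(n)$ and $\delta_iM(n)\subset P_{n-1}(n-1)$;
\item[(c)] the restriction $\rho_n:P_n\to P$ is a quasi-isomorphism in arities
$\le n$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) say that each step is a \emph{unitary principal
extension}. The compatibilities between $\partial$ and the $\delta_i$ required
of such an extension hold because $P_n$ is an operad of complexes. Note that
$\partial M(n)$ is decomposable, since $P_{n-1}$ is generated in arities less
than $n$.

\begin{definition}
Let $E$ be a graded $\Sigma$-module with $E(0)=E(1)=0$. We write $F(E)$ for the
graded operad generated by $E$, an element $u$ of arity $0$ and degree $0$, and
a $\Sigma_2$-invariant element $\mu$ of arity $2$ and degree $0$, subject to
\begin{equation}\label{relations}
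\mu\circ_iu=\id,\qquad e\circ_iu=0\qquad\text{for all $e\in E$ and all $i$.}
\end{equation}
\end{definition}

This is a special case of Fresse's free unitary operad
\cite[Proposition A.3.12]{Fre17}. The one property we need has a direct proof.

\begin{lemma}\label{free}
The natural map $\mk u\oplus\Gamma(\mk\mu\oplus E)\to F(E)$ is bijective.
\end{lemma}

\begin{proof}
In a tree monomial other than $u$ itself, each occurrence of $u$ is an input of
$\mu$ or of an element of $E$. The relations \eqref{relations} either remove
that occurrence or kill the monomial. So the map is surjective.

Let $A$ be the free $\Gamma(\mk\mu\oplus E)$-algebra on variables
$x_1,x_2,\dots$ of degree zero. Extend the generating operations multilinearly
to $A_+=\mk1\oplus A$ by setting $\mu(1,x)=\mu(x,1)=x$ for $x\in A_+$, and
$e(\dots,1,\dots)=0$ for $e\in E$. These rules are equivariant, and they make
$A_+$ an $F(E)$-algebra in which $u$ acts as $1\neq0$. The image in $F(E)$ of a
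non-zero $\omega\in\Gamma(\mk\mu\oplus E)(n)$ sends $(x_1,\dots,x_n)$ to
$\omega(x_1,\dots,x_n)\in A$, which is non-zero because $A$ is free. So the map
is injective.
\end{proof}

In particular, $F(E)(0)=\mk u$ and $F(E)(1)=\mk\,\id$. Moreover, if $V$ is
concentrated in arity $n\ge2$, then $F(E)\subset F(E\oplus V)$ and
\begin{equation}\label{stable}
F(E\oplus V)(r)=F(E)(r)\quad(r<n),\qquad
F(E\oplus V)(n)=F(E)(n)\oplus V .
\end{equation}
Indeed, all vertices of the trees spanning $\Gamma(\mk\mu\oplus E\oplus V)$
have at least two inputs. A tree with a vertex in $V$ therefore has at least
$n$ leaves, with equality only if it has no other vertex.

\subsection{Normalized cocycles}
Let $\rho:Q\to P$ be a morphism of operads with unitary multiplications which
preserves $u$ and $m$. Its cone $C$ is given by
\[
C(r)^q=Q(r)^{q+1}\oplus P(r)^q,\qquad
\partial(x,y)=(-\partial x,\ \partial y-\rho x).
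\]
The complex $C(r)$ is acyclic if and only if $\rho$ is a quasi-isomorphism in
arity $r$. The $\delta_i$ act on $C$ componentwise, as chain maps.

\begin{definition}
An element $z$ of $Q(n)$, $P(n)$ or $C(n)$ is \emph{normalized} if
$\delta_iz=0$ for $i=1,\dots,n$.
\end{definition}

Permuting the inputs permutes these conditions, so the normalized elements form
a graded $\Sigma_n$-submodule.

\begin{example}
In the unitary associative operad $\Ass_+$, the product $x_1x_2$ is the sum of
the unitary multiplication $\frac12(x_1x_2+x_2x_1)$ and the normalized element
$\frac12(x_1x_2-x_2x_1)$.
\end{example}

\begin{lemma}\label{normalization}
Let $n\geq2$. If $C(n-1)$ is acyclic, then every class in $HC(n)$ is
represented by a normalized cocycle.
\end{lemma}

\begin{proof}
For $1\le i\le r$ and $\omega$ of arity $r-1$ in $Q$ or $P$, let $t_i\omega$ be
$m\circ_1\omega$ with its last input moved to position $i$:
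\[
(t_i\omega)(x_1,\dots,x_r)
=m\bigl(\omega(x_1,\dots,\widehat{x_i},\dots,x_r),\,x_i\bigr).
\]
The $t_i$ commute with $\partial$ and $\rho$, so they act on $C$ componentwise,
as chain maps. Substituting $u$ for $x_i$, or for $x_j$ with $j<i$, gives
\begin{equation}\label{identities}
\delta_it_i=1,\qquad
\delta_j\,t_i\delta_i=t_{i-1}\delta_{i-1}\,\delta_j\quad(j<i).
\end{equation}
(Both sides of the second identity insert $u$ in the inputs $j$ and $i$ of an
operation, and multiply the result by $x_i$.)

Given a cocycle $z_0\in C(n)$, put
\[
z_i=z_{i-1}-t_i\delta_iz_{i-1},\qquad i=1,\dots,n .
\]
Suppose that $z_{i-1}$ is a cocycle killed by $\delta_1,\dots,\delta_{i-1}$.
Then $\delta_iz_{i-1}$ is a cocycle of $C(n-1)$, hence a coboundary, so $z_i$
is a cocycle cohomologous to $z_{i-1}$. By \eqref{identities}, it is killed by
$\delta_1,\dots,\delta_i$. Thus $z_n$ is a normalized cocycle in the class of
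$z_0$.
\end{proof}

We can now run Markl's algorithm.

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $m$ by $\frac12(m+m\cdot(1\,2))$, we may assume that the unitary
multiplication of $P$ is $\Sigma_2$-invariant. For $n\geq1$ we construct
operads and morphisms
\[
P_n=\bigl(F(E(2)\oplus\dots\oplus E(n)),\partial\bigr),\qquad
\rho_n:P_n\longrightarrow P,
\]
each extending the previous one, such that $\rho_n$ is a quasi-isomorphism in
arities $\le n$.

\smallskip\noindent\emph{The start.}
Let $P_1=F(0)$, with zero differential, and set $\rho_1(u)=u$ and
$\rho_1(\mu)=m$. The class $[\id]$ is non-zero, being the unit of the algebra
$HP(1)=\mk$. The class $[u]\in HP(0)=\mk$ is non-zero because
$[m]\circ_1[u]=[\id]$. By Lemma \ref{free}, $\rho_1$ is a quasi-isomorphism in
arities $0$ and $1$.

\smallskip\noindent\emph{The inductive step.}
Let $n\ge2$, let $C$ be the cone of $\rho_{n-1}$, and put $E(n)=HC(n)$. Since
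$C(n-1)$ is acyclic, Lemma \ref{normalization} shows that the $\Sigma_n$-module
of normalized cocycles of $C(n)$ maps onto $E(n)$. By Maschke's theorem, this
surjection has an equivariant section of degree zero, which we write as
$e\mapsto(a(e),b(e))$. Thus $a(e)\in P_{n-1}(n)$ and $b(e)\in P(n)$ satisfy
\begin{gather}
\delta_ia(e)=0,\qquad \delta_ib(e)=0\qquad(1\leq i\leq n),\label{normal}\\
\partial a(e)=0,\qquad \partial b(e)=\rho_{n-1}a(e).\label{cocycle}
\end{gather}
Extend the derivation $\partial$ and the morphism $\rho_{n-1}$ to $P_n$ by
\[
\partial e=a(e),\qquad \rho_n(e)=b(e),\qquad e\in E(n).
\]
The only new relations are $e\circ_iu=0$. Both extensions respect them, by
\eqref{normal} and $\partial u=0$, so both are well defined. The identities
$\partial^2=0$ and $\partial\rho_n=\rho_n\partial$ need only be checked on the
new generators, where they are \eqref{cocycle}.

By \eqref{stable}, nothing has changed in arities less than $n$, and the cone
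$C'$ of $\rho_n$ fits in an exact sequence of complexes
\[
0\longrightarrow C(n)\longrightarrow C'(n)\longrightarrow E(n)[1]
\longrightarrow0,
\]
where $E(n)[1]^q=E(n)^{q+1}$ has zero differential. The connecting homomorphism
sends $e$ to the class of $\partial(e,0)=-(a(e),b(e))$, which is $-e$. It is
therefore an isomorphism, and $C'(n)$ is acyclic. This completes the induction.

\smallskip\noindent\emph{The limit.}
Let $P_\infty=\bigcup_nP_n$, and let $\rho:P_\infty\to P$ be the morphism
defined by the $\rho_n$. By \eqref{stable}, $P_\infty(r)=P_n(r)$ for $n\ge r$,
so $\rho$ is a quasi-isomorphism. Put $M(2)=\mk\mu\oplus E(2)$ and $M(n)=E(n)$
for $n\ge3$. Condition (a) of Definition \ref{model} is Lemma \ref{free}.
Condition (c), and condition (b) for $n\geq3$, hold by construction. Finally,
$P_1(2)=\mk\mu$ contains no non-zero normalized element, so $a=0$ on $E(2)$ and
$\partial M(2)=0$. Hence $\rho$ is a Sullivan minimal model. The remaining
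assertions follow from Lemma \ref{free} and the relations \eqref{relations}.
\end{proof}

\begin{remark}
The morphism $\rho$ sends $\mu$ to the symmetric part of the given
multiplication $m$. The theorem does not ask for a lift of $m$ itself, but the
construction provides one whenever any minimal model does. Indeed,
$\lambda=\frac12(m-m\cdot(1\,2))$ is a normalized cocycle. If $\lambda=0$,
there is nothing to do. If $[\lambda]\ne0$, then the class $e$ of $(0,\lambda)$
spans a sign representation in $E(2)=HP(2)/\mk[\rho\mu]$. We can then choose
the section with $b(e)=\lambda$, and $\mu+e$ is a unitary multiplication
lifting $m$. If $\lambda$ is a non-zero coboundary, no minimal model lifts $m$:
its image in $P(2)$ is a $\Sigma_2$-submodule of cocycles which injects into
$HP(2)$, and so cannot contain $\lambda$.
\end{remark}

\end{document}
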